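# Equisingularity at infinity for arbitrary families of affine varieties, and sharp bounds for generalized critical values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tibăr proved that a one-parameter family of affine hypersurfaces, with isolated singularities confined to a compact set, is equisingular at infinity if and only if its polar numbers are constant. We prove a criterion valid in any codimension, for any number of parameters and for arbitrary singularities. We then describe the generalized critical values of any dominant polynomial map exactly, both by Euler characteristics of linear sections of the fibres and by the multiplicity of a discriminant. This gives the optimal degree bound for them. In particular, a polynomial of degree $d\ge2$ in $n$ variables has at most $(d-1)^n$ generalized critical values and at most $(d-1)^{n-1}$ asymptotic critical values.

## 1. Introduction

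### 1.1 Setting

Let $T$ be a smooth irreducible complex variety of dimension $p\ge1$, and let $0\le k<n$. A *family* is a nonempty reduced closed algebraic subset $X\subset T\times\mathbb C^n$ whose irreducible components have dimension $p+k$ and dominate $T$. Its fibres are denoted $X_t$. Let $X^\circ$ be the dense open set where $X$ is smooth and $X\to T$ is a submersion.

Fix $c\in T$ and local (étale) coordinates $t$ near $c$. A *conormal covector* is a form $\theta\,\mathrm dt+\xi\,\mathrm dx$ vanishing on the tangent space of $X$ at a point $(t,x)\in X^\circ$. The family is *$t$-equisingular at infinity at $c$* if there is a constant $C$ such that all conormal covectors satisfy the Malgrange inequality

$$|\theta|\le C\,|x|\,|\xi|\qquad\text{for $t$ near $c$ and $|x|$ large.}\tag{M}$$

Remark 6 checks that this agrees with the condition used in [T].

Let $\Sigma_c$ be the set of $x\in X_c$ such that some $(\theta,0)\ne0$ is a limit of conormal covectors at points tending to $(c,x)$. Such points lie outside $X^\circ$. If $X$ is smooth, $\Sigma_c$ is the set of critical points of $X\to T$ over $c$. For a product family it is empty, however singular the fibre is. Put

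$$K=\{c\in T:\ \Sigma_c\neq\emptyset\ \text{ or (M) fails at }c\}.$$

The main example is the graph of a dominant polynomial map $f:M\to\mathbb C^p$, where $M\subset\mathbb C^n$ is a smooth irreducible closed subvariety. Put $\nu(x)=\min_{|\lambda|=1}|\lambda\,\mathrm d_xf|$, with the differential taken on $T_xM$. Then $K$ is the set $K(f)$ of *generalized critical values*: the limits of $f(x_l)$ along sequences with $(1+|x_l|)\nu(x_l)\to0$. Sequences tending to infinity give the set $K_\infty(f)$ of *asymptotic critical values*, where (M) fails. The bifurcation set of $f$ is contained in $K(f)$.

The *polar numbers* $\gamma^*(c)=(\gamma^0(c),\dots,\gamma^k(c))$ are defined in §2. Suppose $p=1$ or $X_c\setminus X^\circ$ is finite. Then $\gamma^i(c)$ counts those critical points of a general linear form, on a general $i$-dimensional linear section of $X_t\cap X^\circ$, that stay bounded as a general $t$ tends to $c$. We write $\gamma^*_{\rm gen}$ for the value at a general point. We say that $\gamma^*$ is *constant at $c$* if $\gamma^*(c)=\gamma^*_{\rm gen}$. By Lemma 1 this is the same as being constant near $c$.

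### 1.2 Previously known results

**Numerical criteria.** Tibăr [T, Theorem 1.1] proved that $t$-equisingularity at infinity is equivalent to constancy of $\gamma^*$ under three hypotheses: $p=1$, $k=n-1$, and the singularities of the fibres stay in a compact set. Euler characteristic criteria are due to Hà–Lê [HL] for $n=2$, and to Parusiński [P] for polynomials with isolated singularities at infinity. For $f:\mathbb C^n\to\mathbb C$, Jelonek–Tibăr [JT] use polar curves to detect the values $c\in K_\infty(f)$ with $\Sigma_c$ finite, which they call *nontrivial*.

For maps, Dias–Ruas–Tibăr [DRT] identified $t$-regularity with the Malgrange condition. For real families with smooth total space, in any codimension and with any number of parameters, Dutertre–Grandjean [DG] proved one implication: curvature densities at infinity are continuous off $K$. I know of no numerical characterization in that generality.

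**Bounds.** Let $f:\mathbb C^n\to\mathbb C$ have degree $d$.

- Jelonek–Kurdyka [JK] proved $\#K_\infty(f)\le(d^n-1)/(d+1)$.
- Jelonek–Tibăr [JT] bounded the number of nontrivial values by $d^{n-1}-1$ and, for $d>2$, by $((d-1)^n-1)/(d-2)$, with corrections for non-isolated critical points.
- Jelonek [J] obtained $\#K(f)\le(d-1)^n$ and $\#K_\infty(f)\le(d-1)^{n-1}$ under an extra hypothesis: only finitely many values are limits of $f(x_l)$ with $x_l\to\infty$ and $\mathrm df(x_l)\to0$.

For maps $\mathbb C^n\to\mathbb C^p$ of degree $d$, Berthomieu–Ferguson–Safey El Din [BFS] showed that $K_\infty(f)$ lies in a hypersurface of degree at most $p^{n-p+1}(d-1)^{n-p}(d+1)^p$.

### 1.3 New results

The first theorem removes all three of Tibăr's hypotheses.

**Theorem A.** *Let $X$ be any family and let $c\in T$.*

1. *$X$ is $t$-equisingular at infinity at $c$ if and only if $\Sigma_c$ is finite and $\gamma^*$ is constant at $c$.*
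2. *Let $p=1$ and $\kappa=\max_i\gamma^i_{\rm gen}$. With no condition on $\Sigma_c$, the following are equivalent:*
   - *(a) $\gamma^*$ is constant at $c$;*
   - *(b) $|t-c|^{1-1/\kappa}|\theta|\le C(1+|x|)|\xi|$ for all conormal covectors with $t$ near $c$;*
   - *(c) $|t-c|\,|\theta|/(|x|\,|\xi|)\to0$ as $t\to c$ and $|x|\to\infty$.*
3. *Suppose $\gamma^*$ is constant at $c$ and $X\setminus X^\circ$ is bounded over a neighbourhood of $c$. Then near $c$ the family is $C^\infty$-trivial outside every large ball. If moreover $X_c\subset X^\circ$, the whole family is $C^\infty$-trivial near $c$.*

Under Tibăr's hypotheses $\Sigma_c$ is automatically finite, so part 1 contains his theorem. Finiteness cannot be omitted in general: for $f=x_1^2$ on $\mathbb C^2$, $\gamma^*$ is constant but (M) fails at $0$.

For an algebraic set $Y\subset\mathbb C^n$, put $\chi_j(Y)=\chi(Y\cap L)$, where $L$ is a general affine subspace of codimension $j$.

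**Theorem B.** *Let $X$ be a family with smooth total space, for example the graph of a dominant polynomial map. Then $c\notin K$ if and only if $\chi_j(X_c)=\chi_j(X_t)$ for general $t$ and all $0\le j\le n$.*

Here $X_c$ may be non-reduced, have non-isolated singularities, or have excess dimension. Only its underlying set enters the criterion.

Next fix $M$ with $\dim M\ge p$, and fix $d\ge2$. Let $V$ be the space of polynomial maps $\mathbb C^n\to\mathbb C^p$ of degree at most $d$. The closure of $\{F\in V: 0\text{ is a critical value of }F|_M\}$ is an irreducible hypersurface (§6). Let $\Delta$ be its reduced equation.

**Theorem C.** *Let $f\in V$ be dominant on $M$. For $g\in V$ write*

$$\Delta(f-t+sg)=s^rR(t,g)+O(s^{r+1}),\qquad R\not\equiv0.$$

*Then*

$$K(f)=\{c\in\mathbb C^p:\ R(c,g)=0\text{ for all }g\in V\}.$$

*Equivalently, $c\in K(f)$ if and only if the multiplicity of $\Delta$ at $f-c$ exceeds its generic value $r$.*

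*Consequently $K(f)$ is defined by equations of degree at most $N$, the degree of $\Delta(F-t)$ in $t$. For general $f$ it is a hypersurface of degree exactly $N$. For $M=\mathbb C^n$,*

$$N=\binom n{p-1}\,d^{\,p-1}(d-1)^{n-p+1}.$$

Since $\binom n{p-1}\le p^{n-p+1}$, this bound is always smaller than that of [BFS], and it applies to the larger set $K(f)$.

**Theorem D.** *Let $f:\mathbb C^n\to\mathbb C$ have degree $d\ge2$. Let $k_0=\#(K(f)\setminus K_\infty(f))$. Let $k_1$ and $k_2$ count the values in $K_\infty(f)$ at which $\gamma^*$ is constant and non-constant, respectively. Then*

$$k_0+(d-1)k_1+(d+1)k_2\le(d-1)^n.$$

*In particular*

$$\#K(f)\le(d-1)^n,\qquad \#K_\infty(f)\le(d-1)^{n-1},$$

*and both bounds are attained for all $n,d\ge2$. The number of nontrivial asymptotic critical values is at most $(d-1)^n/(d+1)$.*

For $n=2$ and isolated critical points, an inequality of this kind is due to Gwoździewicz–Płoski [GP].

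**Sources of ideas.** Measuring equisingularity by fibre dimensions of relative conormal spaces goes back to Teissier [Te] and Henry–Merle–Sabbah [HMS]. Inequalities of type (b) were studied by D'Acunto–Grandjean [DAG]. Taking the lowest coefficient of a perturbed eliminant is Canny's device [C]. The curve used in §7 is a relative of the super-polar curve of [JT].

## 2. Polar numbers

Let $\Pi=\mathbb P^n\times\check{\mathbb P}^{n-1}$, with hyperplane classes $h$ and $\check h$. A point of $\Pi$ is *affine* or *at infinity* according to its first coordinate.

At a point of $X^\circ$, the component $\xi$ of a conormal covector is an arbitrary covector vanishing on $T_xX_t$, and it determines $\theta$ linearly. The triples $(t,x,[\xi])$ form a manifold $\Lambda^\circ$ of dimension $p+n-1$. Let $\Lambda$ be its closure in $T\times\Pi$, and let $\Lambda^\infty$ be the part at infinity. Every component of $\Lambda$ dominates $T$. Every component of a fibre $\Lambda_c$ has dimension at least $n-1$.

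Call a component $Z$ of $\Lambda_c$ *good* if it has dimension $n-1$ and is not contained in $\Lambda^\infty$. It is then a proper component of the intersection of $\Lambda$ with $\{c\}\times\Pi$, so it has an intersection multiplicity $m_Z\ge1$ [F, Ch. 7]. Define

$$A_c=\sum_{Z\text{ good}}m_Z[Z],\qquad \gamma^{k-j}(c)=h^j\check h^{\,n-1-j}\cdot A_c\quad(0\le j\le k).$$

**Lemma 1.** *The vector $\gamma^*$ takes a constant value $\gamma^*_{\rm gen}$ on a dense open set. For every $c$ and $i$ we have $\gamma^i(c)\le\gamma^i_{\rm gen}$. Equality holds for all $i$ if and only if $\dim\Lambda^\infty_c\le n-2$, and this condition is open in $c$.*

*Proof.* A component of $\Lambda_c$ that misses infinity projects to a point of $\mathbb C^n$, so it has dimension $n-1$. Hence a component of dimension at least $n$ meets infinity, and does so in dimension at least $n-1$. Therefore all components are good if and only if $\dim\Lambda_c^\infty\le n-2$.

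This condition is open because $\Lambda^\infty\to T$ is proper. It holds generically because $\dim\Lambda^\infty\le p+n-2$. Choose a dense open $T^\circ$ over which it holds, $\Lambda$ is flat, and $\dim X_t=k$. For $t\in T^\circ$ the class of $A_t=[\Lambda_t]$ is constant, and $h^j\check h^{n-1-j}\cdot A_t=0$ for $j>k$.

Let $y\in\Lambda_c$. Take an irreducible curve in $\Lambda$ through $y$ that meets the preimage of $T^\circ\setminus\{c\}$. Let $D$ be its normalization, $0\in D$ a point over $y$, and $\phi:D\to T$ the projection. Pull $\Lambda$ back over $\phi^{-1}(T^\circ)$, and let $\Lambda_D$ be the closure of this pullback in $D\times\Pi$. It is flat over $D$. Its fibre over $0$ is thus an effective $(n-1)$-cycle $B$ with the same multidegrees as a general $A_t$. The support of $B$ lies in $\Lambda_c$ and contains $y$.

A good component $Z$ has coefficient $m_Z$ in $B$. Indeed, near its general point, $\Lambda\times_TD$ has pure dimension $n$ and has no component over $0$. So $[\Lambda_D]=\phi^![\Lambda]$ there, and the claim follows from functoriality of Gysin maps [F, §§6.5–6.6].

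If all components are good, then $B=A_c$. Otherwise choose $y$ on no good component. Then $B-A_c$ is effective and nonzero. Its multidegrees are nonnegative, and one is positive because $h+\check h$ is ample. That one has $j\le k$, since the others vanish on $B$. ∎

**Lemma 2.** *Suppose $p=1$ or $X_c\setminus X^\circ$ is finite. Let $L$ be a general affine subspace of codimension $j\le k$, and let $\ell$ be a general linear form. For general $t$, the critical points of $\ell$ on $X_t\cap X^\circ\cap L$ are nondegenerate. Exactly $\gamma^{k-j}(c)$ of them stay bounded as $t\to c$.*

*Proof.* Under either hypothesis, every component of $\Lambda_c$ not at infinity is good. Write $L=\{\ell_1=b_1,\dots,\ell_j=b_j\}$ and put

$$S=\overline L\times\mathbb P\langle\ell_1,\dots,\ell_j,\ell\rangle\subset\Pi .$$

Its class is $h^j\check h^{n-1-j}$. The orbits of the affine group on $\Pi$ are the affine part, the point–hyperplane incidence variety at infinity, and the rest of infinity. The variety $S$ meets each orbit in codimension $n-1$.

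Apply Kleiman's transversality theorem [Kl] on each orbit. A general $S$ misses any given subvariety of dimension at most $n-2$. So it meets the good components in finitely many points, all affine and on no other component of $\Lambda_c$. Also, for general $t$ it meets $\Lambda_t$ transversally and inside $\Lambda^\circ$. These last points correspond to the critical points in the statement, and transversality means nondegeneracy. By conservation of number, exactly $A_c\cdot S$ of them converge to affine points. ∎

For $p=1$, $\gamma^i(c)$ is therefore the intersection number of the generic polar curve with the fibre, as in [T, Definition 3.3]. The stratified polar curve of [T] may also contain curves of singular points of $X$. Under Tibăr's hypotheses these are finite over a neighbourhood of $c$, so they only add a constant.

## 3. A residue computation

**Lemma 3.** *Let $Z$ be a proper irreducible subvariety of an irreducible variety $W$. Suppose that, near the general point of $Z$,*

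$$\sum_ja_j\,\mathrm dt_j+b\,\frac{\mathrm ds}s+\omega=0,$$

*where:*

- *$s$ and the $t_j$ are nonzero regular functions vanishing on $Z$;*
- *$b$ is a regular function and $\omega$ is a regular (Kähler) $1$-form;*
- *the $a_j$ are rational functions with $a_jt_j\to0$ at general points of $Z$.*

*Then $b=0$ on $Z$, and $\omega$ restricts to zero on the smooth part of $Z$.*

*Proof.* Pull back to the normalized blow-up of $W$ along $Z$. Choose a prime divisor $E$ mapping onto $Z$. At a general point of $E$ both the space and $E$ are smooth. Choose there a local analytic equation $u$ of $E$ with $s=u^m$, $m\ge1$.

The function $a_jt_j$ is holomorphic and divisible by $u$. The form $\mathrm dt_j/t_j$ is a constant multiple of $\mathrm du/u$ plus a holomorphic form. Hence $a_j\,\mathrm dt_j$ is holomorphic and restricts to zero on $E$.

It follows that $mb\,\mathrm du/u$ is holomorphic, so $b=ub'$ with $b'$ holomorphic. This term equals $mb'\,\mathrm du$, which also restricts to zero on $E$. Thus $b|_E=0$ and $\omega|_E=0$. The lemma follows because $E\to Z$ is generically a submersion. ∎

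Work in a standard chart of $\Pi$, with representatives $z=(z_0,z')$ and $\xi$ each having one coordinate equal to $1$. Thus $x=z'/z_0$. Put $a=z_0\theta$, a vector of rational functions on $\Lambda$. Locally on $\Lambda$,

$$|a|\asymp\frac{|\theta|}{(1+|x|)\,|\xi|},$$

where $\asymp$ means equality up to factors bounded away from $0$ and $\infty$. The form $\theta\,\mathrm dt+\xi\,\mathrm dx$ vanishes on $\Lambda^\circ$. Multiplying by $z_0$ gives

$$a\,\mathrm dt+\xi\,\mathrm dz'-(\xi\cdot z')\,\frac{\mathrm dz_0}{z_0}=0.\tag{1}$$

**Lemma 4.** *Let $Z\subset\Lambda_c^\infty$ be irreducible, and suppose $|t-c|\,|a|\to0$ at general points of $Z$. Then $\xi\cdot z'=0$ on $Z$, and $\dim Z\le n-2$.*

*Proof.* Apply Lemma 3 to (1) on a component of $\Lambda$ containing $Z$, with $s=z_0$ and the coordinates $t$ centred at $c$. This gives $\xi\cdot z'=0$ and $\xi\,\mathrm dz'=0$ on $Z$.

Let $Y$ be the projection of $Z$ to the hyperplane at infinity. The two equations say that, at a general point of $Z$, the covector $\xi$ annihilates the tangent space of the affine cone over $Y$. That space has dimension $\dim Y+1$. So the general fibre of $Z\to Y$ has dimension at most $n-2-\dim Y$. ∎

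Let $P\subset\Lambda$ be the set of points near which $a|_{\Lambda^\circ}$ is unbounded. It does not depend on the charts. The definitions and the compactness of $\Pi$ give three facts:

- (M) holds at $c$ if and only if $P_c$ has no point at infinity;
- $\Sigma_c$ is the projection to $\mathbb C^n$ of the affine part of $P_c$;
- $c\in K$ if and only if $P_c\ne\emptyset$.

**Lemma 5.** *$P$ is a closed algebraic set that does not dominate $T$. Every component of every fibre $P_c$ has dimension at least $n-1$.*

*Proof.* Let $\widetilde\Lambda\to\Lambda$ be the normalization. A rational function on $\widetilde\Lambda$ is regular off its polar divisor and unbounded near every point of that divisor. Since normalization is finite, $P$ is the image of the polar divisors of the $a_j$. So $P$ is empty or of pure dimension $p+n-2$.

Let $E\subset\widetilde\Lambda$ be a prime divisor dominating $T$. Near a general point of $E$ there are holomorphic vector fields $v_j$ tangent to $E$ with $\mathrm dt_i(v_j)=\delta_{ij}$. There $z_0$ is a unit times a power of an equation of $E$, so $v_j(z_0)/z_0$ is holomorphic. Evaluating (1) on $v_j$ shows that $a_j$ is holomorphic.

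Thus each component of $P$ has image of dimension at most $p-1$ in $T$. The theorem on fibre dimensions finishes the proof. ∎

For polynomial maps, the non-dominance statement is the generalized Sard theorem of [KOS].

**Remark 6.** The condition used in [T, Remark 2.9 and §4] is that no nonzero covector pulled back from $T$ is a limit, at infinity over $c$, of conormals to the levels of $z_0$ on $X$. In the chart $z_n=1$, the expression in (1) shows that this means $|a|\le C|(\xi_1,\dots,\xi_{n-1})|$ locally. This implies (M).

Conversely, (M) and Lemma 4 give $\xi\cdot z'=0$ on $\Lambda_c^\infty$. So $(\xi_1,\dots,\xi_{n-1})$ does not vanish there, and Tibăr's condition follows.

## 4. Proof of Theorem A

**Part 1.** Assume (M). Then $P_c$ is a projective set with no point at infinity, so its projection $\Sigma_c$ is finite. Lemma 4 gives $\dim\Lambda^\infty_c\le n-2$. By Lemma 1, $\gamma^*$ is constant at $c$.

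Conversely, assume $\Sigma_c$ is finite and $\gamma^*$ is constant at $c$. By Lemmas 1 and 5, no component of $P_c$ is contained in $\Lambda^\infty$. So $P_c$ is the closure of its affine part. That part lies in the compact set $\Sigma_c\times\check{\mathbb P}^{n-1}$. Hence $P_c$ has no point at infinity, which is (M).

**Part 2.** Clearly (b) implies (c). By Lemmas 4 and 1, (c) implies (a).

Assume (a), and take $c=0$. By Lemma 5 we may shrink $T$ so that all poles of $a$ on $\widetilde\Lambda$ lie over $0$. Let $E\subset\widetilde\Lambda$ be a prime divisor over $0$, and put $m=\operatorname{ord}_Et$.

The image $Z$ of $E$ is good, and $m\le m_Z$ by [F, Example 1.2.3]. Also $m_Z\le\kappa$, because $Z$ has a positive multidegree. Since $z_0$ does not vanish identically on $E$, equation (1) shows that $a\,\mathrm dt$ is holomorphic at general points of $E$. Thus $\operatorname{ord}_Ea\ge1-m$, and

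$$\operatorname{ord}_E(a^\kappa t^{\kappa-1})\ge\kappa(1-m)+m(\kappa-1)=\kappa-m\ge0.$$

By normality, $a^\kappa t^{\kappa-1}$ is regular in every chart. Compactness of $\Lambda_0$ gives (b).

The exponent cannot be lowered in general, as $f(x)=x^\kappa$ on $\mathbb C$ shows.

**Part 3.** The algebraic set $\Sigma_c$ is bounded, hence finite, so (M) holds. By Lemma 4, $\xi\cdot z'=0$ on $\Lambda^\infty_c$. Therefore $\xi=\bar x$ is not conormal to $X_t$ when $t$ lies in a small ball $U$ about $c$ and $|x|\ge r_0$, for $r_0$ large. This says that

$$(t,|x|):\ X\cap\{t\in U,\ |x|\ge r_0\}\longrightarrow U\times[r_0,\infty)$$

is a proper submersion. Lift the real coordinate vector fields of $U$ to fields tangent to the levels of $|x|$, and integrate. This trivializes the family outside every ball of radius at least $r_0$.

If $X_c\subset X^\circ$, then $X=X^\circ$ over a smaller $U$. Extend the lifted fields by a partition of unity. Their trajectories stay bounded, so they trivialize the whole family. ∎

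## 5. Proof of Theorem B

We use two classical facts.

*Lefschetz pencils* (see [STV]). Let $Y\subset\mathbb C^n$ be a closed algebraic set with isolated singularities, and let $\ell$ be a general linear form. Then

$$\chi_0(Y)-\chi_1(Y)=\sum_y\bigl(1-\chi(F_y)\bigr).$$

The sum is over the singular points of $Y$ and the critical points of $\ell|_Y$, and $F_y$ is the local Milnor fibre of $\ell|_Y$.

*Isolated complete intersection singularities* (Hamm, Lê, Greuel; see [L, Ch. 5]). A singular germ of this kind, of dimension $k$, has Milnor number $\mu\ge1$. Let $\mu'$ be the Milnor number of its section by a general $\ell$. Then $1-\chi(F_y)=(-1)^k\mu'$. On a nearby smooth fibre, $\ell$ has $\mu+\mu'$ critical points near $y$, counted with multiplicity. For $k=0$, take $\mu'=1$ and let $\mu$ be the length minus one.

Suppose first that $\Sigma_c$ is finite. Since $X$ is smooth, the points of $\Sigma_c$ are singularities of this kind of the scheme $X_c$. General linear sections of positive codimension miss them. A nondegenerate critical point on an $i$-dimensional section contributes $(-1)^i$ to the pencil formula, and it persists as one critical point on nearby fibres. Lemma 2 therefore gives

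$$(-1)^i\bigl(\chi_{k-i}(X_c)-\chi_{k-i+1}(X_c)\bigr)=
\begin{cases}\gamma^i(c),&i<k,\\[2pt] \gamma^k(c)-\sum_{y\in\Sigma_c}\mu_y,&i=k.\end{cases}\tag{2}$$

Also $\chi_j(X_c)=0$ for $j>k$. Formula (2) applies to general $t$ as well, where $\Sigma_t=\emptyset$.

If $\Sigma_c=\emptyset$, then (2) shows that the $\chi_j(X_c)$ take their generic values exactly when $\gamma^*$ is constant at $c$. By Theorem A this means $c\notin K$.

It remains to show that generic values of all $\chi_j(X_c)$ force $\Sigma_c=\emptyset$. First, $\dim X_c\le k$. Otherwise, for $j=\dim X_c$, we would have $\chi_j(X_c)>0$ while the generic value is $0$.

Suppose $\Sigma_c\neq\emptyset$, and put $j=\dim\Sigma_c\le k$. For a general $L$ of codimension $j$, the variety $X'=X\cap(T\times L)$ is smooth of dimension $p+k-j$. Its fibre over $c$ has dimension $k-j$, so every component meeting that fibre dominates $T$. Discard the non-dominant components.

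Then $X'$ is a family. By Bertini's theorem $\Sigma'_c=\Sigma_c\cap L$, which is finite and nonempty. The function $(t,L,L')\mapsto\chi(X_t\cap L\cap L')$ is constructible. Hence $\chi_i(X'_t)=\chi_{i+j}(X_t)$, both for $t=c$ and for general $t$. So the numbers $\chi_i(X_c')$ also take their generic values.

Formula (2) for $X'$ now says that its top polar number at $c$ exceeds the generic one by $\sum\mu_y>0$. This contradicts Lemma 1. ∎

## 6. Proof of Theorem C

Put

$$\mathcal I=\{(F,x,[\lambda])\in V\times M\times\mathbb P^{p-1}:\ F(x)=0,\ \lambda\,\mathrm d_xF=0\}.$$

This is a vector bundle over $M\times\mathbb P^{p-1}$, irreducible of dimension $\dim V-1$.

Choose affine-linear functions $y_1,\dots,y_{\dim M}$ that are local coordinates centred at a point $x\in M$. For $F=(y_1,\dots,y_{p-1},\sum_{i\ge p}y_i^2)$, the point $(x,[0:\dots:0:1])$ is isolated in the fibre of $\mathcal I\to V$. So the closure of the image is an irreducible hypersurface $\{\Delta=0\}$.

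### Step 1. If $c\in K(f)$, then $R(c,\cdot)\equiv0$

We show that $c$ is a limit of critical values of $f+sg$ for general $g$.

Let $X$ be the graph of $f|_M$. Its conormal covectors are characterized by $\xi|_{T_xM}=-\theta\,\mathrm d_xf$. Let $W^\circ\subset\Lambda^\circ$ be the dense open set where $\theta\ne0$. Let $W\to\Lambda$ be the closure of the graph, over $W^\circ$, of the two projective-valued maps

$$[\theta]\qquad\text{and}\qquad[\theta:(1,x)\otimes\xi].$$

On $W$ the map $[\theta]$ is a morphism, and

$$\rho=|(1,x)|\,|\xi|/|\theta|$$

extends continuously with values in $[0,\infty]$. The set $\{\rho=0\}$ is closed and algebraic, and it maps onto $P$. By Lemma 5 it contains an irreducible projective variety $Z$ of dimension $n-1$ that lies over $c$ and is generically finite over its image in $\Pi$.

Let $\mathcal L$ be the pullback to $W$ of $\mathcal O_{\mathbb P^n}(d-1)\boxtimes\mathcal O_{\mathbb P^{p-1}}(1)$. For $g\in V$, let $Dg$ be its Jacobian matrix on $\mathbb C^n$. The homogenization of $\theta\,Dg$ is a section $\sigma_g$ of $\mathcal L^{\oplus n}$. These sections generate $\mathcal L^{\oplus n}$, because the gradient of a form of degree $d$ at a nonzero point of $\mathbb C^{n+1}$ can be prescribed arbitrarily.

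Let $\bar\sigma_g$ be the image of $\sigma_g$ in the rank $n-1$ bundle

$$\mathcal B=\mathcal L\otimes\bigl(\mathcal O^{\oplus n}/\mathcal O_{\check{\mathbb P}^{n-1}}(-1)\bigr).$$

It vanishes where $\theta\,Dg$ is a multiple of $\xi$. We have $c_{n-1}(\mathcal B)=\sum_jc_1(\mathcal L)^j\check h^{n-1-j}$. All the hyperplane classes involved are nef, so

$$e(Z):=c_{n-1}(\mathcal B)\cdot[Z]\ \ge\ \sum_{j=0}^{n-1}(d-1)^j\,h^j\check h^{\,n-1-j}\cdot[Z]\ >\ 0.\tag{3}$$

Let $Y\subset W$ be the zero set of $\bar\sigma_g$. For general $g$, Bertini's theorem for globally generated bundles gives the following.

- (i) $Y\cap Z$ consists of $e(Z)$ distinct points.
- (ii) $\sigma_g$ has no zero on $Z$, since $\dim Z<n$.
- (iii) $Y$ has pure dimension $p$ and $\dim(Y\setminus W^\circ)<p$. So $Y\cap W^\circ$ is dense in $Y$.

Take $w\in Y\cap Z$. On $Y\cap W^\circ$ near $w$ we can write

$$\xi=s\,\theta\,Dg(x)$$

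for a rational function $s$ with finite nonzero values. Restricting to $T_xM$ gives $\theta\,\mathrm d_x(f+sg)=0$. By (ii), $|\theta\,Dg(x)|\asymp|\theta|\,|(1,x)|^{d-1}$. Hence

$$|s|\,|(1,x)|^d\asymp\rho.\tag{4}$$

As we approach $w$, $\rho\to0$. So $s\to0$ and $t':=f(x)+sg(x)\to c$. Since $t'$ is a critical value of $(f+sg)|_M$, we have $\Delta(f-t'+sg)=0$. Divide by $s^r$ and pass to the limit. This gives $R(c,g)=0$ for general $g$, hence for all $g$.

### Step 2. If $c\notin K(f)$, then $R(c,\cdot)\not\equiv0$

Consider the set of $(s,t,g,x,[\lambda])$ with $s\neq0$ and $(f-t+sg,x,[\lambda])\in\mathcal I$. Solving for $g$ identifies it with $\mathbb C^*\times\mathbb C^p\times\mathcal I$, so it is irreducible. Let $\mathcal W$ be its closure in $\mathbb C\times\mathbb C^p\times V\times\mathbb P^n\times\mathbb P^{p-1}$.

The polynomial $s^{-r}\Delta(f-t+sg)$ is not divisible by $s$. Hence its zero set is exactly the projection of $\mathcal W$ to the first three factors. Suppose $R(c,\cdot)\equiv0$. Then some irreducible $Z\subset\mathcal W$ projects onto $\{0\}\times\{c\}\times V$.

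Since $c\notin K(f)$, there is $\delta>0$ with

$$|f(x)-t|+(1+|x|)\,\nu(x)\ge\delta$$

for all $x\in M$ and all $t$ near $c$. On the dense part of $\mathcal W$ we have $f(x)-t=-sg(x)$ and $\lambda\,\mathrm d_xf=-s\lambda\,\mathrm d_xg$. Thus $\delta\le C|s|(1+|x|)^d$, locally uniformly in $g$. In charts, this says that $z_0^d/s$ is locally bounded near $Z$.

Write the degree $d$ homogenization of $g$ as $\tilde g(z)=\sum_\alpha g_\alpha z^\alpha$, with $g_\alpha\in\mathbb C^p$. Differentiate $f(x)-t+sg(x)=0$ on $\mathcal W$ and apply $\lambda$, normalized in a chart. The terms in $\mathrm dx$ cancel. Multiplying by $z_0^d/s$ gives

$$-\frac{z_0^d}{s}\,\lambda\,\mathrm dt+\lambda\tilde g(z)\,\frac{\mathrm ds}{s}+\sum_\alpha z^\alpha\,\lambda\,\mathrm dg_\alpha=0.$$

By Lemma 3 the last sum restricts to zero on $Z$. But at each point it is the pullback of the nonzero linear form $g\mapsto\lambda\tilde g(z)$ on $V$, and $Z\to V$ is generically a submersion. This is a contradiction.

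### Step 3. The degree

Each $R(\cdot,g)$ has degree at most $N$, so Steps 1 and 2 give equations of degree at most $N$ for $K(f)$.

For general $f$ we have $r=0$, so $K(f)=\{t:\Delta(f-t)=0\}$. This equation has degree $N$. It is reduced, because in characteristic zero the general fibre of a morphism from a reduced variety is reduced.

Now let $M=\mathbb C^n$. The map $\mathcal I\to\{\Delta=0\}$ is birational, by the usual biduality argument. Namely, differentiating $F(x)=0$ on $\mathcal I$ shows that the tangent hyperplane of $\{\Delta=0\}$ at a general point is $\{g:\lambda g(x)=0\}$. This hyperplane determines $(x,[\lambda])$.

Therefore $N$ is the degree of $\mathcal I\to V/\mathbb Cv$ for a general constant vector $v\in\mathbb C^p$. By $GL_p$-symmetry we may take $v=(0,\dots,0,1)$. So $N$ is the number of solutions $(x,[\lambda])$ of

$$F_1(x)=\dots=F_{p-1}(x)=0,\qquad\lambda\,DF(x)=0$$

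for general $F$. These solutions are simple, by generic smoothness.

The homogenized system has no solution at infinity. Indeed, at such a solution the top-degree forms $G_i$ of the $F_i$ would satisfy the same equations. Euler's formula then gives $\lambda_pG_p=0$. So one of the intersections $G_1=\dots=G_p=0$ or $G_1=\dots=G_{p-1}=0$ in $\mathbb P^{n-1}$ would fail to be transversal, contrary to Bertini's theorem.

Let $\eta$ be the hyperplane class of $\mathbb P^{p-1}$. By Bézout's theorem on $\mathbb P^n\times\mathbb P^{p-1}$, $N$ is the coefficient of $h^n\eta^{p-1}$ in

$$(d\,h)^{p-1}\bigl((d-1)h+\eta\bigr)^n.$$

This coefficient is $\binom n{p-1}d^{p-1}(d-1)^{n-p+1}$. ∎

## 7. Proof of Theorem D

Here $p=1$ and $M=\mathbb C^n$. The set $K(f)$ is finite, and each nonempty $P_c$ has pure dimension $n-1$. The set $W^\circ$ is identified with the set of non-critical points of $f$ in $\mathbb C^n$.

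For each $c\in K(f)$, choose a variety $Z_c$ as in Step 1, lying over a component of $P_c$ selected as follows.

- If $\gamma^*$ is not constant at $c$, then $\Lambda_c^\infty$ has a component of dimension $n-1$, by Lemma 1. It lies in $P_c$ by Lemma 4. Choose this component.
- If $c\in K_\infty(f)$ and $\gamma^*$ is constant at $c$, then some component of $P_c$ meets infinity without being contained in it. Choose this component. Its projection to $\mathbb P^n$ is nonconstant, so $h(h+\check h)^{n-2}\cdot[Z_c]>0$. By (3), $e(Z_c)\ge d-1$.
- Otherwise choose any component.

Take $g$ general for all these choices, so that $Y$ is a curve. At each point $w\in Y\cap Z_c$ choose a branch of $Y$ with an injective local parametrization $\tau$.

On this branch $\rho$ is the norm of a holomorphic vector vanishing at $\tau=0$, so it vanishes to order at least $1$. If $w$ is at infinity, then $x$ has a pole. By (4), $\operatorname{ord}_\tau s\ge1$ always, and $\operatorname{ord}_\tau s\ge d+1$ if $w$ is at infinity.

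For small $s_0\ne0$, the branch contains $\operatorname{ord}_\tau s$ distinct points with $s=s_0$. Each is a critical point of $f+s_0g$. Points obtained from different $w$ are distinct in $W^\circ$, hence in $\mathbb C^n$. So $f+s_0g$ has at least

$$k_0+(d-1)k_1+(d+1)k_2$$

critical points.

Since $g$ is general, for all but finitely many $s_0$ the degree $d$ part of $f+s_0g$ has no critical point other than $0$. By Bézout's theorem, $f+s_0g$ then has at most $(d-1)^n$ critical points. This proves the inequality.

The bounds on $\#K(f)=k_0+k_1+k_2$ and $\#K_\infty(f)=k_1+k_2$ follow. By Theorem A, every nontrivial asymptotic critical value is counted by $k_2$, which gives the last bound.

By Theorem C, a general polynomial has $\#K(f)=(d-1)^n$. A general polynomial in $x_1,\dots,x_{n-1}$, regarded as a function on $\mathbb C^n$, has $(d-1)^{n-1}$ critical values. Each is attained along a line of critical points, so each lies in $K_\infty(f)$. Thus both bounds are attained. ∎
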